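\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nd}{\nu_{\operatorname{BDPP}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bir}{bir}

\title{Numerical Iitaka dimensions on birational models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi and Park proved that the Boucksom--Demailly--P\u{a}un--Peternell numerical dimension $\nu$ of a pseudoeffective divisor is the growth exponent of a volume, once the negative parts on all birational models have been removed. We show that it is enough to remove the divisors whose centers have codimension at most $\nu+1$, and that the resulting volume is an explicit polynomial. This also holds on compact K\"ahler manifolds, and the bound $\nu+1$ is optimal. We then determine the dimensions and numerical dimensions for which a single birational model always suffices. In every other case, the error can be as large as possible on all models at once. We also answer two questions of Nakayama in the negative.
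\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. Let $X$ be a $\Q$-factorial normal projective variety of dimension $n$, with an ample divisor $A$ and a pseudoeffective $\R$-divisor $D$. The numerical dimension of \cite{BDPP} is
$$
\nd(D):=\max\{k \mid \langle D^k\rangle\neq 0\},
$$
where the brackets denote the positive intersection product. Several other numerical Iitaka dimensions are growth exponents. For a positive function $V$ of $\eps>0$, put
$$
e_{\inf}(V):=\sup\Big\{k\in\R_{\ge0}\ \Big|\ \liminf_{\eps\to0}\frac{V(\eps)}{\eps^{n-k}}>0\Big\},
$$
and define $e_{\sup}(V)$ likewise with $\limsup$. For $\diamond=\inf$ or $\sup$, set
\begin{align*}
\kappa^{\R}_{\vol,\diamond}(D)&:=e_\diamond\big(\vol(D+\eps A)\big),\\
\kappa^{\R}_{\vol,\diamond,\bir}(D)&:=e_\diamond\Big(\inf_\phi\vol(P_\sigma(\phi^*D)+\eps\phi^*A)\Big).
\end{align*}
Here $\phi\colon Y\to X$ runs over all \emph{models}, that is, birational morphisms from smooth projective varieties, and $P_\sigma$ is the positive part of the divisorial Zariski decomposition. The lower and upper growth exponents of $h^0(\lfloor mD\rfloor+A)$ in $m$, for $A$ sufficiently ample, are denoted by $\kappa^\R_{\sigma,\inf}(D)$ and $\kappa^\R_{\sigma,\sup}(D)$. We write $\kappa_\nu(D)$ for Nakayama's invariant defined by numerical dominance \cite[Chapter V]{N}.

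Lesieutre \cite{Les} discovered that $\kappa^\R_{\vol,\diamond}(D)$ can exceed $\nd(D)$. Building on \cite{Leh}, Choi and Park showed that the infimum over models removes this discrepancy. Their main theorem \cite[Theorem 1.1]{CP} states that
\begin{equation}\label{eq:CP}
\nd(D)=\kappa^{\R}_{\vol,\inf,\bir}(D)=\kappa^{\R}_{\vol,\sup,\bir}(D),
\end{equation}
and that this number also equals the invariants $\kappa_{\vol,\operatorname{res}}(D)$, $\kappa_{\vol,\operatorname{Zar}}(D)$ and $\kappa_\Delta(D)$ defined by volumes along subvarieties and by Okounkov bodies.

\medskip

We determine how much of this infimum is needed. For a prime divisor $E$ over $X$, let $\sigma_E(D)$ be the asymptotic order of vanishing of $D$ along $E$. For a finite set $S$ of prime divisors on a model $\phi\colon Y\to X$, put
$$
D_S:=\phi^*D-\sum_{E\in S}\sigma_E(D)E.
$$
For an integer $c\geq0$, define
$$
V_c(D,\eps):=\inf_S\vol(D_S+\eps\phi^*A),\qquad \kappa^\R_{\vol,\diamond,c}(D):=e_\diamond\big(V_c(D,\cdot)\big),
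$$
where $S$ runs over the finite sets of prime divisors over $X$ whose centers have codimension at most $c$ in $X$. The case $c=0$ gives $\kappa^\R_{\vol,\diamond}$, and the case $c\geq n$ gives $\kappa^\R_{\vol,\diamond,\bir}$. These definitions also apply to real $(1,1)$-classes on a compact K\"ahler manifold. In that setting $A$ is a K\"ahler class, and a model is a modification from a compact K\"ahler manifold.

\begin{theorem}\label{thm:main}
Let $X$ be a $\Q$-factorial normal projective variety or a compact K\"ahler manifold, of dimension $n$. Let $D$ be a pseudoeffective class and $\nu:=\nd(D)$. For every $c\geq\nu+1$ and every $\eps>0$,
\begin{equation}\label{eq:main}
V_c(D,\eps)=\sum_{k=0}^{\nu}\binom nk\big(\langle D^k\rangle\cdot A^{n-k}\big)\,\eps^{n-k}.
\end{equation}
In particular,
$$
\nd(D)=\kappa^\R_{\vol,\inf,c}(D)=\kappa^\R_{\vol,\sup,c}(D)\quad\text{for every }c\geq\nu+1.
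$$
\end{theorem}

For projective $X$ and $c\ge n$, this contains \eqref{eq:CP} and turns the two-sided estimate of \cite[Corollary 1.3]{CP} into an identity. When all centers are allowed, \eqref{eq:main} expresses the multilinearity of intersections of nef b-divisors, a theory due to Dang--Favre \cite{DF} and, in the K\"ahler case, to Xia \cite{X1,X2}. The new point is the restriction on the centers, and our proof does not use that theory. The restriction is optimal, both for the identity and for the exponents.

\begin{theorem}\label{thm:codim}
\begin{enumerate}
\item For all $0\le\nu\le n-2$, there is a Cartier divisor $D$ on a smooth projective $n$-fold such that $\nd(D)=\nu$ and \eqref{eq:main} fails for $c=\nu$.
\item For every $\nu\geq1$, there is a Cartier divisor $D$ on a $\Q$-factorial normal projective variety of dimension $\nu+5$ such that
$$
\nd(D)=\nu\quad\text{and}\quad\kappa^\R_{\vol,\inf,\nu}(D)\geq\nu+\tfrac13.
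$$
\end{enumerate}
\end{theorem}

The most desirable strengthening of \eqref{eq:CP} would replace the infimum by one model, independent of $\eps$. This is possible when $D$ has a birational Zariski decomposition, since all numerical Iitaka dimensions agree for nef divisors. We show that in general it fails by the largest possible amount.

\begin{theorem}\label{thm:single}
Let $1\le\nu\le n-2$. For each of the following properties, there is a pseudoeffective $\R$-divisor $D$ on a smooth projective $n$-fold with $\nd(D)=\nu$ which has that property on \emph{every} model $\phi$:
\begin{enumerate}
\item $\kappa^\R_{\sigma,\sup}(P_\sigma(\phi^*D))=\kappa^\R_{\vol,\sup}(P_\sigma(\phi^*D))=\kappa_\nu(P_\sigma(\phi^*D))=n-1$;
\item $\kappa^\R_{\vol,\inf}(P_\sigma(\phi^*D))\geq\nu+\frac12$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:single}
Fix $0\le\nu\le n$ and $\diamond\in\{\inf,\sup\}$. Every pseudoeffective $\R$-divisor $D$ with $\nd(D)=\nu$ on a smooth projective $n$-fold has a model $\phi$ with $\kappa^\R_{\vol,\diamond}(P_\sigma(\phi^*D))=\nu$ if and only if $\nu\in\{0,n-1,n\}$.
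\end{corollary}

Large gaps on $X$ itself were known from \cite[Theorem 1.2]{CP}. Filip, Lesieutre and Tosatti \cite[Theorem 1.3.1]{FLT} obtained the upper exponent $n-1$ on Wehler manifolds from excursions into cusps. We use their mechanism for (1), and the additional work is to make the gap survive on all models. The value $n-1$ in (1) is the maximum for a divisor which is not big. We do not claim that the constants $\frac13$ and $\frac12$, or the dimension $\nu+5$, are optimal.

\medskip

On the other hand, passing to a positive part can lower the numerical Iitaka dimensions. Nakayama asked whether this is possible, and whether $t\sigma_E(D)-\sigma_E(tD+A)$ is always bounded; see \cite[p.~165 and Problem V.1.8]{N} and \cite[Questions 3.8 and 3.9]{CP}.

\begin{theorem}\label{thm:nak}
For every $n\geq3$, there is an effective Cartier divisor $D$ on a smooth projective $n$-fold such that $P_\sigma(D)$ is base point free and
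$$
\kappa(D)=\nd(D)=\kappa_\nu(P_\sigma(D))=1,\qquad
\kappa^\R_{\sigma,\diamond}(D)=\kappa^\R_{\vol,\diamond}(D)=\frac n2\le\kappa_\nu(D).
$$
Moreover, $t\sigma_E(D)-\sigma_E(tD+A)$ is unbounded for some prime divisor $E$ and some ample divisor $A$.
\end{theorem}

In particular, $\kappa(D)=\nd(D)$ does not imply $\kappa(D)=\kappa_\nu(D)$. This answers the question raised after \cite[Theorem 1.4]{CP}.

\medskip

Section \ref{sec:prelim} collects the facts that we use. In Section \ref{sec:main} we prove Theorem \ref{thm:main} and Theorem \ref{thm:codim}~(1). Section \ref{sec:wehler} gives Theorem \ref{thm:single}~(1). Section \ref{sec:kuga} gives the second parts of Theorems \ref{thm:codim} and \ref{thm:single}, together with Corollary \ref{cor:single}. Theorem \ref{thm:nak} is proved in Section \ref{sec:abundant}.

\section{Preliminaries}\label{sec:prelim}

We often omit pullbacks to models from the notation. We write $B\preceq B'$ if $B'-B$ is pseudoeffective. The first two subsections apply in both settings of Theorem \ref{thm:main}.

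\subsection{Divisorial Zariski decomposition}
We refer to \cite{B2} and \cite[Chapter III]{N}. For a divisorial valuation $v=a\ord_E$ with $a>0$, put $\sigma_v:=a\sigma_E$. For the trivial valuation, put $\sigma_v:=0$. If $D$ is a big $\R$-divisor, then $\sigma_v(D)$ is the infimum of $v(B)$ over effective $B\equiv D$. If $D$ is also rational, it suffices to take $B\sim_\Q D$.

The function $\sigma_v$ is homogeneous, subadditive and lower semicontinuous on the pseudoeffective cone, and it vanishes on nef classes. For pseudoeffective $D$ and $B$, we have $\sigma_v(D+\delta B)\to\sigma_v(D)$ as $\delta\to0+$. On each model $\phi\colon Y\to X$, the sum $N_\sigma(\phi^*D)=\sum_{E\subset Y}\sigma_E(D)E$ is finite, and $P_\sigma(\phi^*D)=\phi^*D-N_\sigma(\phi^*D)$ is pseudoeffective. We call $D$ \emph{movable} if $\sigma_E(D)=0$ for all prime divisors $E\subset X$.

On a higher model, $D_S$ is replaced by its pullback plus an effective exceptional divisor. Hence $\vol(D_S+\eps A)$ does not depend on the model containing $S$.

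\subsection{Positive intersection products}\label{ss:pos}
We refer to \cite[\S3]{BDPP}, \cite{BEGZ}, \cite{BFJ} and \cite{B1}. Put
$$
a_k(D):=\langle D^k\rangle\cdot A^{n-k}.
$$
This number can be computed on any model, and it depends only on the positive part there. The function $a_k$ is homogeneous of degree $k$ and nondecreasing for $\preceq$, and $a_k(D+\delta A)\to a_k(D)$ as $\delta\to0+$. It is therefore upper semicontinuous on the pseudoeffective cone. We have $a_k(D)=0$ exactly when $k>\nd(D)$. For movable $D$ we have $a_1(D)=D\cdot A^{n-1}$.

An \emph{approximation} of a big class $L$ is a nef class $M$ on a model such that $L-M$ is the class of an effective $\R$-divisor. We use two standard properties.
\begin{itemize}
\item[(P1)] If $M_1,\dots,M_k$ are approximations of $L$, then $M_1\cdots M_k\cdot A^{n-k}\le a_k(L)$.
\item[(P2)] Given a model $\phi\colon Y\to X$, there are approximations $M_j$ of $L$ on models over $Y$ such that $M_j^k\cdot A^{n-k}\to a_k(L)$ for all $k$, and the pushforwards of the $M_j$ to $Y$ converge to $P_\sigma(\phi^*L)$.
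\end{itemize}
Since $a_n(L)=\vol(L)$, the Khovanskii--Teissier inequality applied to approximations of $L$ gives
\begin{equation}\label{eq:KT}
\vol(L)\le\frac{(L\cdot N^{n-1})^n}{(N^n)^{n-1}}\qquad\text{for $L$ big and $N$ nef and big.}
\end{equation}

\subsection{Dynamical degrees}\label{ss:dyn}
Let $f$ be a birational self-map of a projective variety $X$, and let $q_N=f^N\circ p_N$ be a resolution of $f^N$. The dynamical degrees of $f$ are
$$
d_k(f)=\lim_{N\to\infty}\big((q_N^*A)^k\cdot(p_N^*A)^{n-k}\big)^{1/N}.
$$
They are invariant under birational conjugation. If $f$ is a pseudo-automorphism, meaning an isomorphism in codimension one, then $d_1(f)$ is the spectral radius of $f^*$ on $N^1(X)_\R$.

Suppose that $f$ preserves each general fiber of a fibration $\pi$ with base of dimension $b$. The product formula \cite[Theorem 1.1]{DN} then says that $d_k(f)$ is the maximum of the relative degrees $d_j(f|\pi)$ over $\max(0,k-b)\le j\le\min(k,n-b)$.

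\subsection{Known comparisons}
By \cite[Propositions 3.1 and 3.10]{CP},
\begin{equation}\label{eq:ineq}
\nd(D)\le\kappa^\R_{\sigma,\diamond}(D)\le\kappa^\R_{\vol,\diamond}(D)\le\kappa_\nu(D).
\end{equation}
Moreover, $\kappa_\nu(D)\le n-1$ unless $D$ is big, and $\kappa_\nu(D)=0$ if $\nd(D)=0$. On a product of smooth projective varieties, write $D_1\boxplus D_2$ for the sum of the pullbacks. Then $\nd(D_1\boxplus D_2)=\nd(D_1)+\nd(D_2)$ by \cite[Proposition 4.1]{CP}.

\section{Volumes of positive parts}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $A$ by $\eps A$, we may assume $\eps=1$. For a pseudoeffective class $L$, put $p(L):=\sum_{k=0}^n\binom nk a_k(L)$. As $V_c$ is nonincreasing in $c$, it suffices to prove the two inequalities below. Let $L:=D+\delta A$ with $\delta>0$ small.

\medskip

\noindent$\bullet$ \emph{$\vol(D_S+A)\geq p(D)$ for every finite set $S$.}
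Let $M$ be an approximation of $L$ on a model containing $S$, and let $F$ be an effective divisor of class $L-M$. Since $M$ is nef, $\sigma_E(L)\le\ord_EF$ for all $E$. Thus $M\preceq L_S$, and $\vol(L_S+A)\geq(M+A)^n$. By (P2), $\vol(L_S+A)\geq p(L)$. On a fixed model containing $S$, we have $L_S\to D_S$ as $\delta\to0$. The claim follows from continuity of the volume.

\medskip

\noindent$\bullet$ \emph{$V_{\nu+1}(D,1)\le p(D)$.}
Choose an approximation $M$ of $L$ on a model $\phi\colon Y\to X$ with
$$
(M+A)^n\geq p(L)-\delta.
$$
Let $S$ consist of the components of $N_\sigma(\phi^*D)$ whose centers have codimension at most $\nu+1$. Then $D_S=P_\sigma(\phi^*D)+R$, where every component of $R$ has image of dimension at most $n-\nu-2$ in $X$.

Let $0\le k\le n-1$. If $k\le\nu$, then $R\cdot M^k\cdot A^{n-1-k}=0$ for dimension reasons. Also $P_\sigma(\phi^*D)\preceq P_\sigma(\phi^*L)$, because $\sigma_E(L)\le\sigma_E(D)$ for all $E$. Taking $M_j$ as in (P2) and using (P1), we get
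\begin{align*}
D_S\cdot M^k\cdot A^{n-1-k}&\le P_\sigma(\phi^*L)\cdot M^k\cdot A^{n-1-k}\\
&=\lim_j M_j\cdot M^k\cdot A^{n-1-k}\le a_{k+1}(L).
\end{align*}
For $k>\nu$, fix $C>0$ with $D\preceq CA$. Then $D_S\preceq CA$, so
$$
D_S\cdot M^k\cdot A^{n-1-k}\le Ca_k(L).
$$
The right side tends to $Ca_k(D)=0$ as $\delta\to0$. Summing over $k$ gives
\begin{align*}
(D_S+A)\cdot(M+A)^{n-1}&\le\sum_{k=0}^{n-1}\binom{n-1}{k}\big(a_{k+1}(L)+a_k(L)\big)+o(1)\\
&=p(L)+o(1).
\end{align*}
By \eqref{eq:KT},
$$
V_{\nu+1}(D,1)\le\vol(D_S+A)\le\frac{(p(L)+o(1))^n}{(p(L)-\delta)^{n-1}}.
$$
The right side tends to $p(D)$ as $\delta\to0$.
\end{proof}

\begin{example}
We prove Theorem \ref{thm:codim}~(1). Let
$$
X:=\PP(\OO^{\oplus(\nu+1)}\oplus\OO(-1))\longrightarrow\PP^{n-\nu-1}.
$$
Let $D$ be the tautological class and $h$ the pullback of the hyperplane class, and put $A:=D+2h$. The trivial summands give $\nu+1$ sections of $D$. They cut out a smooth subvariety $Z$ of codimension $\nu+1$, and $D$ is free outside $Z$. Hence $V_\nu(D,\eps)=\vol(D+\eps A)$.

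Let $\eps<1$ be rational. A monomial section of $m(D+\eps A)$ of degree $mu$ in the last fiber coordinate exists exactly when $0\le u\le2\eps$. Its order along $Z$ is $m(1+\eps-u)$. So $\sigma_E(D)=1$, where $E$ is the divisor obtained by blowing up $Z$. On this blow-up, $P_\sigma=D-E$ is pulled back from $\OO_{\PP^\nu}(1)$, and therefore $\nd(D)=\nu$. The condition imposed by $E$ discards the monomials with $\eps<u\le2\eps$, which form a positive proportion. Thus $V_{\nu+1}(D,\eps)<V_\nu(D,\eps)$.
\end{example}

The next two lemmas are used in the remaining constructions.

\begin{lemma}\label{lem:eigen}
Let $f$ be a pseudo-automorphism of a $\Q$-factorial normal projective variety. Let $D$ be a nonzero movable class with $f^*D=\lambda D$ and $\lambda^2>d_2(f)$. Then $\nd(D)=1$.
\end{lemma}

\begin{proof}
We have $a_1(D)>0$, and we may assume $D\preceq A$. In the notation of \S\ref{ss:dyn}, the divisor $p_N^*(f^N)^*A-q_N^*A$ is effective by the negativity lemma. It is exceptional for $p_N$, hence for $q_N$. So the positive part of $p_N^*(f^N)^*A$ is $q_N^*A$, and
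$$
\lambda^{2N}a_2(D)\le a_2\big((f^N)^*A\big)=(q_N^*A)^2\cdot(p_N^*A)^{n-2}.
$$
Letting $N\to\infty$ gives $a_2(D)=0$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $D$ be a pseudoeffective $\R$-divisor on a smooth projective variety $X$. Let $h$ be the pullback of a hyperplane of $\PP^a$ to $Z:=\PP^a\times\PP^b$, and put $D':=D\boxplus h$. For every model $\phi'$ of $X\times Z$ there is a model $\phi$ of $X$ such that
$$
\kappa^\R_{\star,\diamond}(P_\sigma(\phi'^*D'))\geq\kappa^\R_{\star,\diamond}(P_\sigma(\phi^*D))+a\qquad(\star=\sigma,\vol).
$$
\end{lemma}

\begin{proof}
Let $Y'$ be the source of $\phi'$, and let $E$ be a component of $N_\sigma(\phi'^*D')$. The restriction $w$ of $\ord_E$ to $\C(X)$ is trivial or divisorial. Since $h$ is nef, $\sigma_E(D')\le\sigma_w(D)$. Choose $\phi\colon Y\to X$ containing the divisors of these finitely many valuations $w$.

Let $\alpha$ and $\beta$ be the morphisms from a common resolution to $Y'$ and $Y\times Z$. Comparing coefficients gives
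$$
\alpha_*\beta^*(P_\sigma(\phi^*D)\boxplus h)\le P_\sigma(\phi'^*D').
$$
Any ample divisor on $Y\times Z$ is sent by $\alpha_*\beta^*$ to a divisor bounded above by an ample divisor on $Y'$. Thus the spaces of sections defining $\kappa^\R_{\star,\diamond}(P_\sigma(\phi^*D)\boxplus h)$ inject into those for $P_\sigma(\phi'^*D')$. We conclude by the K\"unneth formula.
\end{proof}

\section{Example on a Wehler manifold}\label{sec:wehler}

Let $n\geq3$, and let $X\subset(\PP^1)^{n+1}$ be a very general hypersurface of multidegree $(2,\dots,2)$. We recall the following from \cite[\S3]{CO}. The pullbacks $h_0,\dots,h_n$ of the point classes form a basis of $\operatorname{Pic}X$. Forgetting the $i$-th coordinate is a morphism of degree two. Its covering involution $\iota_i$ is a pseudo-automorphism, with
$$
\iota_i^*h_j=h_j\quad(j\neq i),\qquad\iota_i^*h_i=-h_i+2\sum_{j\neq i}h_j.
$$
Let $G$ be the group generated by the $\iota_i$, and put $A:=\sum h_i$.

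For a pair $e=\{i,j\}$ with $i<j$, forgetting both coordinates gives a fibration $X\to(\PP^1)^{n-1}$. Let $U_e$ be the union of those fibers which are smooth curves of bidegree $(2,2)$, and let $U:=\bigcap_eU_e$. These sets are open and dense. The map $\tau_e:=\iota_i\iota_j$ is an automorphism of $U_e$, acting on each fiber as translation by $\pm(h_i-h_j)$.

We first show that $G$ moves any finite set of valuations into $U$. The next lemma is the key step. For Wehler surfaces, the absence of invariant subvarieties was proved by Cantat and Dujardin \cite[Theorem A]{CD}, also by counting parameters.

\begin{lemma}\label{lem:periodic}
Let $T\subseteq X$ be an irreducible closed subvariety. Suppose that, for every $e$, the possibly empty set $T\cap U_e$ is invariant under a positive power of $\tau_e$. Then $T=X$.
\end{lemma}

\begin{proof}
Call $e$ \emph{active} at $x$ if $x\in U_e$ and $\tau_e$ has infinite order on the fiber through $x$. Let $\delta(x)$ be the codimension in $T_xX$ of the span of the tangent lines to the active fibers. An active fiber through a point of $T$ lies in $T$. So $\delta\geq\operatorname{codim}T$ on the smooth locus of $T$.

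It therefore suffices to show that, for each $c\geq1$, the set $\{\delta\geq c\}$ lies in a countable union of subvarieties of codimension at least $c+1$. As $X$ is very general, we may prove this on the incidence variety of pairs consisting of a hypersurface and a smooth point on it. Using the action of $\operatorname{PGL}_2^{n+1}$, we may fix the point to be the origin.

Consider the polynomials of degree at most two in each of $z_0,\dots,z_n$ that vanish at the origin and have nonzero differential there. Write $\alpha_iz_i+\beta_iz_i^2$ for the restriction to the $i$-th axis, and put
$$
J:=\{i\mid\alpha_i\ne0\},\quad J':=\{i\mid\alpha_i=0\neq\beta_i\},\quad J'':=\{i\mid\alpha_i=\beta_i=0\}.
$$
Then $J\neq\emptyset$. Call $\{i,j\}$ \emph{eligible} if one index is in $J$ and the other is in $J\cup J'$. Once the $\alpha$'s and $\beta$'s are fixed, the $\{i,j\}$-fiber through the origin depends only on the four coefficients of
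$$
z_iz_j,\quad z_i^2z_j,\quad z_iz_j^2,\quad z_i^2z_j^2.
$$

We claim that an eligible pair is active outside a countable union of proper closed subsets of this $\C^4$. The inactive locus is a countable union of closed subsets, so one active example suffices. Embed an elliptic curve in $\PP^1\times\PP^1$ by two pencils of degree two whose difference is not torsion. Take as origin a general point if both indices are in $J$, and a ramification point of the appropriate projection otherwise. The substitution $z\mapsto sz/(1+tz)$, after clearing denominators, sends $(\alpha,\beta)$ to $(s\alpha,st\alpha+s^2\beta)$. So we can arrange the prescribed restrictions to both axes. This proves the claim.

Different pairs involve disjoint sets of mixed coefficients. Hence the polynomials with given $J,J',J''$ and a given set $I$ of inactive eligible pairs lie in countably many subvarieties of codimension at least
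$$
|J'|+2|J''|+|I|.
$$
The tangent line for an eligible pair is spanned by $\alpha_j\partial_i-\alpha_i\partial_j$. Together these vectors span a subspace of codimension $|J''|$ in the tangent space, so $\delta\le|J''|+|I|$. This gives codimension at least $\delta+1$ if $J'\cup J''\neq\emptyset$.

If $J'=J''=\emptyset$, then the vectors are proportional to the differences $\partial_i/\alpha_i-\partial_j/\alpha_j$. Omitting one of them does not change their span. So $\delta\geq1$ implies $|I|\geq\delta+1$, as required.
\end{proof}

\begin{lemma}\label{lem:escape}
For every finite set $S$ of divisorial valuations, there is $g\in G$ such that the center of $g_*v$ meets $U$ for every $v\in S$.
\end{lemma}

\begin{proof}
By induction on $|S|$, it suffices to prove the following. Given $\mathbf x\in U^s\times X$, there is $g\in G$ which is a local isomorphism at every coordinate of $\mathbf x$ and satisfies $g(\mathbf x)\in U^{s+1}$.

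Let $O$ be the set of points $g(\mathbf x)$ lying in $U^s\times X$, where $g\in G$ is a local isomorphism at every coordinate. Let $Z$ be a component of maximal dimension of the closure $\overline O$ in $U^s\times X$. Let $T\subseteq X$ be the closure of the last projection of $Z$.

Suppose that $T$ meets $U_e$, and let $Z'$ be the closure of $Z\cap U_e^{s+1}$ in $U_e^{s+1}$. The map $\tau_e$ acts diagonally on $U_e^{s+1}$. Under an automorphism of a Noetherian space, a point returns infinitely often to each of its open neighborhoods. Indeed, the closures of the tails of its orbit stabilize, and each is the image of the preceding one, so they are all equal.

Thus $\tau_e^N(Z')$ meets $U^s\times X$ for infinitely many $N$. For such $N$, points of $O$ are dense in this intersection, so the intersection is dense in a component of $\overline O$. There are finitely many components. Hence $Z'$ is periodic under $\tau_e$, and so is $T\cap U_e$.

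Lemma \ref{lem:periodic} gives $T=X$. Therefore $Z$ meets the open set $U^{s+1}$, and so does $O$.
\end{proof}

For $e=\{i,j\}$, put $F_e:=A-h_i-h_j$. For a class $x=\sum x_kh_k$, put $x_e:=x_i+x_j$. This is half the degree of $x$ on a fiber of $U_e$, so $x_e\geq0$ when $x$ is pseudoeffective. The classes
$$
u_k:=h_i+k(h_j-h_i)+k(k-1)F_e\qquad(k\in\Z)
$$
satisfy $\iota_i^*u_k=u_{2-k}$ and $\iota_j^*u_k=u_{-k}$. Consequently,
\begin{equation}\label{eq:parabolic}
(\tau_e^N)^*x=4N^2x_eF_e+O(N\|x\|).
\end{equation}

For a nonzero pseudoeffective class $x$, write $[x]:=x/(x\cdot A^{n-1})$. Let $\Lambda$ be the closure of the set of all $[g^*F_e]$. It is a compact set of movable classes, on which $G$ acts by $x\mapsto[g^*x]$.

Every orbit in $\Lambda$ is dense. Indeed, each $x\in\Lambda$ has $x_e>0$ for some $e$. By \eqref{eq:parabolic}, its orbit closure contains $[F_e]$. Since $(F_e)_{e'}>0$ for $e'\neq e$, it then contains every $[F_{e'}]$.

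\begin{lemma}\label{lem:generic}
The classes with $\nd=1$ form a dense $G_\delta$ subset of $\Lambda$.
\end{lemma}

\begin{proof}
They form the zero set of the upper semicontinuous function $a_2\geq0$, hence a $G_\delta$ set. Let $f:=\iota_0\iota_1\iota_2$. The characteristic polynomial of $f^*$ is $(t-1)^{n-2}(t+1)(t^2-18t+1)$, so $\lambda:=9+4\sqrt5$ is a simple dominant eigenvalue. The $F_e$ span $N^1(X)_\R$. Hence for some $e$ the classes $[(f^N)^*F_e]$ converge to a $\lambda$-eigenclass $D_+\in\Lambda$.

The map $f$ preserves the surface fibers of the projection to the last $n-2$ factors. Its relative degrees of orders $0$ and $2$ equal $1$. By \S\ref{ss:dyn}, $d_2(f)=d_1(f)=\lambda$. Lemma \ref{lem:eigen}, applied to the conjugates of $f$, shows that $\nd=1$ on the dense orbit of $D_+$.
\end{proof}

Fix a model $\phi\colon Y\to X$ with exceptional prime divisors $E_1,\dots,E_l$. The classes $h_i$ and $E_j$ form a basis of $\operatorname{Pic}Y$, and we use the maximum norm in this basis. For movable $D$, put
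$$
P(D):=P_\sigma(\phi^*D)=D-\sum_j\sigma_{E_j}(D)E_j.
$$
For $k\geq1$, let $\Omega(\phi,k)$ be the set of $D\in\Lambda$ for which there are an integer $m\geq k$ and $B\in\operatorname{Pic}Y$ with
\begin{equation}\label{eq:Omega}
\|B-mP(D)\|<1,\qquad h^0(Y,B)\geq m^{n-1-1/k}.
\end{equation}
The function $P$ need not be continuous on $\Lambda$. The next proof gets around this by means of Lemma \ref{lem:escape}.

\begin{proposition}\label{prop:dense}
The interior of $\Omega(\phi,k)$ is dense in $\Lambda$.
\end{proposition}

\begin{proof}
Let $\mathcal U\subseteq\Lambda$ be nonempty and open, and fix $e$. Since $\Lambda$ is compact and all orbits are dense, there is a finite set $\mathcal T\subset G$ such that every $x\in\Lambda$ has $[t^*x]\in\mathcal U$ for some $t\in\mathcal T$. Apply Lemma \ref{lem:escape} to all the valuations $t_*\ord_{E_j}$ with $t\in\mathcal T$, obtaining $g_0\in G$. For a suitable $t\in\mathcal T$, the element $g:=g_0t$ satisfies
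$$
F:=[g^*F_e]\in\mathcal U,
$$
and the center of each $w_j:=g_*\ord_{E_j}$ meets $U_e$.

Let $d:=g^*F_e\cdot A^{n-1}$, and let $m$ be a multiple of $d$. Define $B$ by rounding down the coordinates of $mP(F)$. Every section of $mF$ vanishes along $E_j$ to order at least $\lceil m\sigma_{E_j}(F)\rceil$. Hence
$$
h^0(Y,B)=h^0\big(X,\tfrac md F_e\big)\geq(m/d)^{n-1}.
$$
Fix $m\geq k$ so large that \eqref{eq:Omega} holds for $F$. It then holds for every $D\in\Lambda$ with $P(D)$ sufficiently close to $P(F)$.

Choose $\gamma>0$ such that $\mathcal V:=\{x\in\Lambda\mid x_e>\gamma\}$ is nonempty, and put
$$
y_N(x):=\frac{(\tau_e^N)^*x}{4N^2x_e}\qquad(x\in\mathcal V).
$$
By \eqref{eq:parabolic}, $y_N(x)\to F_e$ uniformly on $\mathcal V$.

Let $A_X(w)$ denote the log discrepancy of a divisorial valuation $w$. An effective $\R$-divisor $B'$ has multiplicity at most $B'\cdot A^{n-1}$ at every point. The standard bound for log canonical thresholds by multiplicities \cite[Proposition 9.5.13]{Laz} gives $w(B')\le A_X(w)(B'\cdot A^{n-1})$. Thus $\sigma_w(x)\le A_X(w)$ for $x\in\Lambda$. The pseudo-automorphism $\tau_e^N$ is a local isomorphism at the generic point of the center of $w_j$. Therefore
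$$
\sigma_{w_j}\big((\tau_e^N)^*x\big)=\sigma_{(\tau_e^N)_*w_j}(x)\le A_X(w_j).
$$
It follows that $\sigma_{w_j}(y_N(x))\to0=\sigma_{w_j}(F_e)$, uniformly on $\mathcal V$.

For pseudoeffective $y$, the difference $\sigma_{E_j}(g^*y)-\sigma_{w_j}(y)$ is linear in $y$. Indeed, on a resolution $q=g\circ p$ containing $E_j$, it is the coefficient of $E_j$ in the exceptional divisor $p^*g^*y-q^*y$. We conclude that
$$
[g^*y_N(x)]\to F\quad\text{and}\quad P([g^*y_N(x)])\to P(F)
$$
uniformly on $\mathcal V$. For large $N$, the nonempty open set $\{[g^*y_N(x)]\mid x\in\mathcal V\}$ therefore lies in $\mathcal U\cap\Omega(\phi,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}~(1)]
The variety $X$ is defined over a finitely generated field $k_0\subset\C$, and each model is defined over a finitely generated extension of $k_0$. So there are only countably many models up to conjugation by $\operatorname{Aut}(\C/k_0)$. Conjugation preserves the classes $h_i$, orders of vanishing, and dimensions of spaces of sections. Hence there are only countably many distinct sets $\Omega(\phi,k)$.

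By Lemma \ref{lem:generic}, Proposition \ref{prop:dense} and Baire's theorem, some $D\in\Lambda$ with $\nd(D)=1$ belongs to all of them. Fix $\phi\colon Y\to X$ and a divisor $P$ representing $P(D)$. For the pairs $(m,B)$ in \eqref{eq:Omega}, the classes $\lfloor mP\rfloor-B$ form a bounded, hence finite, subset of $\operatorname{Pic}Y$. For a sufficiently ample divisor $A_Y$, all these pairs therefore satisfy
$$
h^0(Y,\lfloor mP\rfloor+A_Y)\geq h^0(Y,B).
$$
Letting $k\to\infty$ gives $\kappa^\R_{\sigma,\sup}(P)\geq n-1$. As $P$ is not big, \eqref{eq:ineq} proves the case $\nu=1$.

For general $\nu$, take the example of dimension $n-\nu+1$ and apply Lemma \ref{lem:product} with $a=\nu-1$ and $b=0$. We conclude by additivity of $\nd$ and \eqref{eq:ineq}.
\end{proof}

\section{Examples from an elliptic surface}\label{sec:kuga}

Let $\mathcal E\to\PP^1$ be the anticanonical fibration of a general del Pezzo surface of degree one, blown up at its anticanonical base point. The singular fibers are irreducible nodal curves. With the exceptional curve as zero section, the smooth locus $\mathcal E^\circ$ of the fibration is a semiabelian scheme. Let $\Theta$ be the sum of the zero section and a fiber. It is the pullback of the anticanonical class of the del Pezzo surface. So it is semiample and big, and it is trivial on the zero section.

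Let $r\in\{2,3\}$. The $r$-th fiber power of $\mathcal E$ is locally a product of a smooth variety with a variety $x_1y_1=\dots=x_jy_j$. These singularities are toric and Gorenstein, hence canonical. Let $W$ be a small projective $\Q$-factorialization \cite[Corollary 1.4.3]{BCHM}. It has dimension $r+1$. It contains the $r$-th fiber power $W^\circ$ of $\mathcal E^\circ$ as an open subset, whose complement has codimension at least two.

An integral linear form $\mu$ on $\R^r$ gives a homomorphism $W^\circ\to\mathcal E^\circ$. The map
$$
\mu\longmapsto\mu^*\Theta\in\operatorname{Pic}W^\circ=\operatorname{Cl}W
$$
is a quadratic form. On the generic fiber this is the theorem of the cube. It holds on $W^\circ$ because the fibers are integral and $\Theta$ is trivial on the zero section. We obtain a linear map $Q\mapsto D_Q$ from real quadratic forms on $\R^r$ to $\R$-divisor classes on $W$, with $D_{\mu^2}=\mu^*\Theta$. The related theta b-divisor on a universal elliptic curve was studied in \cite{BKK}.

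\begin{lemma}\label{lem:DQ}
If $Q$ is positive definite, then $D_Q$ is big and has an effective representative avoiding any given finite subset of $W^\circ$. In general, $D_Q$ is pseudoeffective if and only if $Q$ is positive semidefinite. In that case $\sigma_v(D_Q)=0$ whenever the center of $v$ meets $W^\circ$.
\end{lemma}

\begin{proof}
The squares of integral linear forms generate a dense convex subcone of the semidefinite cone. So a positive definite $Q$ is a positive combination of such squares, and we may include the squares of all the coordinates. The first assertion follows because $\Theta$ is semiample and big. The assertions for semidefinite $Q$ follow by taking limits.

Conversely, a pseudoeffective $D_Q$ is nef on a very general fiber $C^r$. For $x\in\Z^r$, its pullback under $C\to C^r$, $z\mapsto(x_1z,\dots,x_rz)$, has degree $Q(x)$. Hence $Q\geq0$.
\end{proof}

Choose $f\in\operatorname{GL}_r(\Z)$ with characteristic polynomial $t^r-t-1$. It has one eigenvalue $\eta>1$, and the others have modulus $\eta^{-1/(r-1)}$. Let $\ell$ be a nonzero linear form over $\Q(\eta)$ with $\ell\circ f=\eta\ell$, and let $\ell'\neq\ell$ be a Galois conjugate. Put
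$$
D:=D_{\ell^2},\qquad Q_0:=\ell^2+|\ell'|^2.
$$
The form $Q_0$ is positive definite.

\begin{lemma}\label{lem:kuga}
We have $\nd(D)=1$. There is $\gamma>0$ such that $\vol(D+\eps D_{Q_0})\geq\gamma\eps^{r-1/r}$ for $0<\eps<1$.
\end{lemma}

\begin{proof}
The automorphism $f$ of $W^\circ$ is a pseudo-automorphism of $W$, and $f^*D_Q=D_{Q\circ f}$. The class $D$ is nonzero and movable, and $f^*D=\eta^2D$. The $j$-th dynamical degree of $f$ on a fiber $C^r$ is the square of the product of the $j$ largest moduli of eigenvalues. This is at most $\eta^2$. So $d_2(f)\le\eta^2$, and Lemma \ref{lem:eigen} applies.

For the volume we use the rescaling argument of \cite{Les}. Since $f^*$ preserves volumes, $\vol(D+\eps D_{Q_0})$ is at least the volume of the class attached to
$$
(\ell^2+\eps|\ell'|^2)\circ f^{-k}=\eta^{-2k}\ell^2+\eps\eta^{2k/(r-1)}|\ell'|^2.
$$
For a suitable integer $k$, both coefficients are at least a fixed positive multiple of $\eps^{(r-1)/r}$. As $D_{Q_0}$ is big and $\dim W=r+1$, the estimate follows.
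\end{proof}

Removing finitely many divisors changes this volume only by a bounded factor.

\begin{proposition}\label{prop:neron}
For every finite set $S$ of prime divisors over $W$, there is an integer $N\geq1$ such that
$$
\vol(D_S+\eps D_{Q_0})\geq N^{-2(r+1)}\vol(D+\eps D_{Q_0})\qquad\text{for all }\eps>0.
$$
\end{proposition}

\begin{proof}
Let $R\subset\C(W)$ be the valuation ring of some $E\in S$. The base change of $W^\circ$ along $\operatorname{Spec}R\to\PP^1$ is semiabelian with abelian generic fiber. It is therefore the identity component of the N\'eron model of that fiber \cite[7.4, Proposition 3]{BLR}. The tautological $\C(W)$-point extends to an $R$-point of the N\'eron model. The component group is finite, so a multiple of this point lies in the identity component. Hence there is $N\geq1$ such that, for all $E\in S$, the center of $[N]_*\ord_E$ meets $W^\circ$.

Take a model $\phi\colon Y\to W$ containing $S$ on which $\psi:=[N]\circ\phi$ is a morphism. Since $[N]^*D_Q=N^2D_Q$ on $W^\circ$, we have
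$$
\phi^*D_Q\equiv N^{-2}\psi^*D_Q+R_Q,
$$
where $R_Q$ is $\phi$-exceptional and linear in $Q$. Let $\rho_E(Q)$ be the coefficient of $E$ in $R_Q$. For an effective $B\equiv D_Q$, the divisor $B':=N^{-2}\phi_*\psi^*B$ is effective and $B'\equiv D_Q$. By the negativity lemma,
\begin{equation}\label{eq:rho}
\ord_E(B')=N^{-2}\ord_E(\psi^*B)+\rho_E(Q).
\end{equation}

Let $E\in S$. If $Q$ is positive definite, Lemma \ref{lem:DQ} allows us to choose $B$ with $\ord_E(\psi^*B)=0$. Hence $\rho_E(Q)\geq\sigma_E(D_Q)\geq0$. By taking limits, this holds for all semidefinite $Q$. In particular,
$$
\rho_E(\ell^2+\eps Q_0)\geq\sigma_E(D).
$$

For rational positive definite $Q$ and divisible $m$, pullback by $[N]$ embeds $H^0(W,mD_Q)$ in $H^0(W,mN^2D_Q)$. By \eqref{eq:rho}, the image vanishes along $E$ to order at least $mN^2\rho_E(Q)$. Thus
$$
\vol\Big(\phi^*D_Q-\sum_{E\in S}\rho_E(Q)E\Big)\geq N^{-2(r+1)}\vol(D_Q).
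$$
By continuity this holds for $Q=\ell^2+\eps Q_0$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}~(2)]
Take $r=2$. Lemma \ref{lem:kuga} and Proposition \ref{prop:neron} give $\nd(D)=1$ and $\kappa^\R_{\vol,\inf}(P_\sigma(\phi^*D))\geq\frac32$ for every $\phi$. Pass to a resolution of $W$, and apply Lemma \ref{lem:product} with $a=\nu-1$ and $b=n-\nu-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
We have $\nd(P_\sigma(\phi^*D))=\nu$ on every model. If $\nu\in\{0,n-1,n\}$, all the inequalities in \eqref{eq:ineq} are equalities for this divisor. The other values are excluded by Theorem \ref{thm:single}~(2).
\end{proof}

To prove Theorem \ref{thm:codim}~(2), we use a projective bundle over $W$. In it, the valuations responsible for the excess volume have centers of codimension at least $\nu+1$.

\begin{proof}[Proof of Theorem \ref{thm:codim}~(2)]
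Take $r=3$. The space
$$
\Pi:=\{t\ell^2+\operatorname{Re}(z\ell'^2)\mid t\in\R,\ z\in\C\}
$$
is defined over $\Q$, since its complexification is spanned by the conjugates of $\ell^2$. Its only positive semidefinite elements are the nonnegative multiples of $\ell^2$. Choose a rational basis $Q_1,Q_2,Q_3$ of $\Pi$ in which $\ell^2$ has positive coordinates and for which the $L_i:=D_{Q_i}$ are Cartier. After rescaling $D$, we may write
$$
D=d_1L_1+d_2L_2+d_3L_3,\qquad d_i>0,\quad d_1+d_2+d_3=1.
$$

Put $q:=\nu+2$ and $L_i:=0$ for $4\le i\le q$. Let
$$
\pi\colon X:=\PP\Big(\bigoplus_{i=1}^q\OO_W(L_i)\Big)\longrightarrow W,
$$
with tautological class $\xi$ and coordinate sections $y_i\in H^0(X,\xi-\pi^*L_i)$. Then $n:=\dim X=\nu+5$. We show that $\xi$ has the required properties. Fix an ample Cartier divisor $H$ on $W$ with all $L_i+H$ ample, and put $A:=\xi+\pi^*H$.

Let $\Sigma\subset\R^q$ be the simplex spanned by the standard basis $e_1,\dots,e_q$. For $u\in\R^q$, put $L_u:=\sum u_iL_i$ and $t(u):=u_1+u_2+u_3$. With $d:=(d_1,d_2,d_3,0,\dots,0)$, Lemma \ref{lem:DQ} gives
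$$
K:=\{u\in\Sigma\mid L_u\text{ is pseudoeffective}\}=\operatorname{conv}(d,e_4,\dots,e_q).
$$
This polytope has codimension two in $\Sigma$, and $L_u=t(u)D$ on it. By monotonicity it suffices to consider rational $\eps$. For divisible $m$,
\begin{equation}\label{eq:sum}
H^0(X,m(\xi+\eps A))=\bigoplus_{u\in(1+\eps)\Sigma\,\cap\,\frac1m\Z^q}H^0\big(W,m(L_u+\eps H)\big)\,y^{mu}.
\end{equation}
On a fixed model of $W$, we have $4!\,h^0(B_m)/m^4\to\vol(B)$ whenever the Cartier divisors $B_m$ satisfy $B_m/m\to B$ numerically. Volumes on $X$ can therefore be estimated by integrating volumes on $W$ with respect to $u$.

\medskip

\noindent$\bullet$ \emph{$V_\nu(\xi,\eps)\geq\gamma'\eps^{14/3}$ for some $\gamma'>0$ and all small $\eps$.}
We have
$$
\xi\equiv\pi^*D+\sum_{i\le3}d_i\operatorname{div}(y_i),\qquad\xi\sim\operatorname{div}(y_i)\quad(i\geq4).
$$
In particular, $\xi$ is pseudoeffective. Let $v$ be a divisorial valuation whose center has codimension at most $\nu$. We claim that
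\begin{equation}\label{eq:sigmaupper}
\sigma_v(\xi)\le\sum_iu_iv(y_i)\qquad\text{for all }u\in K.
\end{equation}
If the center meets $\pi^{-1}(W^\circ)$, then $\sigma_v(\pi^*D)=0$. The expressions for $\xi$ then give \eqref{eq:sigmaupper} at every vertex of $K$, hence on $K$. Otherwise, note that
$$
\pi^{-1}(W\setminus W^\circ)\cap\{y_4=\dots=y_q=0\}
$$
has codimension at least $2+(\nu-1)=\nu+1$. So $v(y_i)=0$ for some $i\geq4$, and $\sigma_v(\xi)=0$. This proves the claim.

By \eqref{eq:sigmaupper}, every summand of \eqref{eq:sum} with $u\in K+\eps\Sigma$ satisfies all the vanishing conditions in the definition of $V_\nu$. Consider the points $u=u'+\eps u''$ with $u'\in K$, $t(u')\geq\frac12$ and $u''\in\Sigma$. They form a set of measure at least a constant times $\eps^2$. For them,
$$
L_u+\eps H=t(u')D+\eps(L_{u''}+H)
$$
has volume at least a constant times $\eps^{8/3}$, by Lemma \ref{lem:kuga}. Integration gives the desired bound.

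\medskip

\noindent$\bullet$ \emph{$V_n(\xi,\eps)=O(\eps^5)$.}
Let $w$ be the trivial valuation of $\C(W)$, or $\ord_E$ for a prime divisor $E$ over $W$. Let $b\in\Q^q_{\geq0}$ with $\min b_i=0$. Consider the monomial extension $v$ of $w$ given on sections by
$$
v\Big(\sum_u s_uy^{mu}\Big)=\min_{s_u\ne0}\big(w(s_u)+m\,b\cdot u\big).
$$
Since the weights are rational, $v$ is divisorial or trivial. By \eqref{eq:sum}, $\sigma_v(\xi+\delta A)$ is at least the infimum of $\sigma_w(L_u+\delta H)+b\cdot u$ over those $u\in(1+\delta)\Sigma$ for which $L_u+\delta H$ is pseudoeffective. Let $\delta\to0$. Compactness and lower semicontinuity give
\begin{equation}\label{eq:sigmalower}
\sigma_v(\xi)\geq\min_{u\in K}\big(t(u)\sigma_w(D)+b\cdot u\big).
\end{equation}
A section in \eqref{eq:sum} satisfies $v\geq m\sigma_v(\xi)$ if and only if each of its terms does. We impose finitely many such conditions, of two kinds.

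First take $w$ trivial. By \eqref{eq:sigmalower}, each nonzero term must satisfy $b\cdot u\geq\min_{u'\in K}b\cdot u'$. As $b$ varies, these inequalities cut out $K+\eps\Sigma$ in $(1+\eps)\Sigma$. Indeed, they imply the same inequality for every $b\in\R^q_{\geq0}$, which means $u\in K+\R^q_{\geq0}$. By compactness, finitely many of them confine $u$ to the $\eps$-neighborhood $T_\eps$ of $K+\eps\Sigma$ in $(1+\eps)\Sigma$. This set has measure $O(\eps^2)$. Put $t':=\max\{t(u)-\eps,0\}\in[0,1]$. There is a constant $C$, independent of $\eps$, such that
$$
L_u+\eps H\preceq t'D+C\eps H\qquad\text{for all }u\in T_\eps.
$$

Next, apply Theorem \ref{thm:main} to $D$ on the fourfold $W$. Since $\nd(D)=1$ and the volume is continuous, there are finitely many divisors $E$ over $W$ and rational numbers $0\le\beta_E\le\sigma_E(D)$ such that
$$
\vol\Big(D-\sum\beta_EE+C\eps H\Big)\le C'\eps^3,
$$
with $C'$ independent of $\eps$. For each $E$, impose the condition with $w=\ord_E$ and $b=(0,0,0,\beta_E,\dots,\beta_E)$. Here \eqref{eq:sigmalower} gives $\sigma_v(\xi)\geq\beta_E$. Since $b\cdot u=\beta_E(1+\eps-t(u))$, the condition forces $\ord_E(s_u)\geq mt'\beta_E$.

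The class $D-\sum\beta_EE$ is pseudoeffective and $t'\le1$. So for $u\in T_\eps$,
$$
L_u+\eps H-t'\sum\beta_EE\preceq D-\sum\beta_EE+C\eps H.
$$
Each $u\in T_\eps$ thus contributes volume at most $C'\eps^3$. Integration gives $V_n(\xi,\eps)=O(\eps^5)$.

\medskip

By Theorem \ref{thm:main}, the second estimate gives $\nd(\xi)\le n-5=\nu$. If $\nd(\xi)<\nu$, the same theorem would give $V_\nu(\xi,\eps)=O(\eps^6)$, contrary to the first estimate. Hence $\nd(\xi)=\nu$, and $\kappa^\R_{\vol,\inf,\nu}(\xi)\geq n-\frac{14}3=\nu+\frac13$.
\end{proof}

\section{Abundant divisors}\label{sec:abundant}

We use a split projective bundle over an abelian surface, following Cutkosky \cite{C} and Nakayama \cite[Chapter IV]{N}. The summands are chosen so that the segment joining their classes is tangent to the nef cone at an endpoint.

\begin{proof}[Proof of Theorem \ref{thm:nak}]
Let $C$ be an elliptic curve. On $C\times C$, let $f_1,f_2$ be fibers of the two projections, and let $\Gamma$ be the diagonal minus $f_1+f_2$. Then $\Gamma\cdot f_i=0$ and $\Gamma^2=-2$. Let
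$$
\pi\colon X:=\PP\big(\OO(f_1)\oplus\OO(f_1+\Gamma)^{\oplus(n-2)}\big)\longrightarrow C\times C.
$$
Let $E$ be the zero divisor of the first fiber coordinate. Then $D:=\pi^*f_1+E$ represents the tautological class, and $A:=D+\pi^*(f_1+f_2)$ is ample.

Decompose the sections of $m(D+\eps A)$ as in \eqref{eq:sum}. A monomial of degree $ms$ in the last $n-2$ coordinates has order $m(1+\eps-s)$ along $E$. Its coefficient is a section of $m$ times
$$
(1+2\eps)f_1+\eps f_2+s\Gamma.
$$
This class has square $2(s_\eps^2-s^2)$, where $s_\eps:=\sqrt{\eps+2\eps^2}$. It is ample for $0\le s<s_\eps$ and is not pseudoeffective for $s>s_\eps$. For small $\eps$ we obtain
\begin{align*}
\sigma_E(D+\eps A)&=1+\eps-s_\eps,\\
\vol(D+\eps A)&=\gamma_n\int_0^{s_\eps}s^{n-3}(s_\eps^2-s^2)\,ds=\gamma_n's_\eps^n,
\end{align*}
with positive constants $\gamma_n,\gamma'_n$.

Thus $\sigma_E(D)=1$. As $\pi^*f_1$ is nef, $P_\sigma(D)=\pi^*f_1$. This gives
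$$
\kappa(D)=\nd(D)=\kappa_\nu(P_\sigma(D))=1,\qquad\kappa^\R_{\vol,\diamond}(D)=n/2.
$$
By Riemann--Roch on $C\times C$,
$$
h^0(X,mD+A)\geq\sum_{0\le j<\sqrt{m+2}}\binom{j+n-3}{n-3}(m+2-j^2),
$$
which is at least a constant times $m^{n/2}$. Together with \eqref{eq:ineq}, this yields $\kappa^\R_{\sigma,\diamond}(D)=n/2\le\kappa_\nu(D)$. For large $t$,
$$
t\sigma_E(D)-\sigma_E(tD+A)=\sqrt{t+2}-1.
$$
Finally, replace $D$ by $2D$. This preserves all the stated conclusions and makes the positive part $2\pi^*f_1$ base point free.
\end{proof}

\end{document}
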